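# An exact oscillation theorem for non-Hamiltonian eigenvalue problems on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** For first-order systems of Pego–Weinstein type, Howard proved an oscillation inequality for the number of real eigenvalues. It needs an invariance hypothesis and contains an undetermined boundary invariant. We prove an equality that needs neither. The number of eigenvalues in a closed interval, with algebraic multiplicity, equals the number of conjugate points of an explicit Hamiltonian system. That system is built from finitely many derivatives of the coefficients at one value of the spectral parameter. The result extends to complex eigenvalues and to unstable subspaces of any dimension. For domains with no eigenvalue on the boundary, we bound the size of the auxiliary system, optimally up to a constant, and certify the count by two initial value problems on a bounded interval.

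## 1. The problem and earlier results

Consider
$$y'=A(x;\lambda)y,\qquad x\in\mathbb R,\quad y\in\mathbb C^n, \tag{1.1}$$
where $\lambda$ lies in an open set $\Omega\subset\mathbb C$ containing an open real interval $I$. The assumptions of [12, 8] are as follows.

- **(A)** $A$ is continuous, analytic in $\lambda$, and real for $\lambda\in I$.
- **(B)** $A(x;\lambda)\to A_\pm(\lambda)$ as $x\to\pm\infty$, locally uniformly in $\lambda$.
- **(C)** $A_\pm(\lambda)$ has a simple eigenvalue $\mu_\pm(\lambda)$ whose real part exceeds that of every other eigenvalue. It has analytic right and left eigenvectors $v^\pm,w^\pm$, real on $I$, with $w^\pm v^\pm=1$.
- **(D)** The integrals of $|A-A_\pm|$ over $\mathbb R_\pm$ converge, locally uniformly in $\lambda$.

Let $\eta^-$ solve (1.1) with $\eta^-\sim e^{\mu_-x}v^-$ at $-\infty$. Let $\zeta^+$ solve $\zeta'=-\zeta A$ with $\zeta^+\sim e^{-\mu_+x}w^+$ at $+\infty$. The eigenvalues are the zeros of the Evans function $D=\zeta^+\eta^-$. We write $\mathcal N_\#$ for their number without multiplicity and $\mathcal N$ for their number with multiplicity.

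Howard's main theorem [8, Theorem 1.1] states that, under a further hypothesis (E),
$$\mathcal N_\#([\lambda_1,\lambda_2])\ge\big|\mathrm{Ind}_{\lambda_2}-\mathrm{Ind}_{\lambda_1}+\mathrm{Ind}_{-\infty}-\mathfrak m\big|. \tag{1.2}$$
The first three terms are signed crossing counts along three sides of a box in the $(\lambda,x)$-plane. The term $\mathfrak m$ is the count around the whole box, including the side that carries the unknown eigenvalues. Hypothesis (E) requires all these counts to be defined. It can fail: for oscillatory KdV–Burgers fronts, $\mathrm{Ind}_0$ does not exist [8, §6.2].

The other relevant results are these.

- Baird, Cornwell, Cox, Jones and Marangell [2], and then Howard [7], treat non-Hamiltonian systems on bounded intervals. Their general theorems are also inequalities without multiplicity that contain $\mathfrak m$.
- Pego and Weinstein [12] obtain the parity of the number of real unstable eigenvalues.
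- Exact counts are known as the winding number of the Evans function around a contour, or as a Chern number [1]. On bounded intervals there is also a formula using the Brouwer degree of a complex determinant [13]. These are not counts of conjugate points.
- Exact counts by conjugate points are known for Hamiltonian problems with suitable monotonicity; see [6, 10] and the references there.

To my knowledge, no exact count by conjugate points was known for the general system (1.1).

## 2. Results

### 2.1. A more general setting

We replace (C) and (D) by the following condition on a compact set $K\subset\Omega$.

- **(S)** For $\lambda\in K$, the matrices $A_\pm(\lambda)$ are hyperbolic and have the same number $k$ of eigenvalues with positive real part.

We use two standard facts.

**(F1)** [11, 15] Let $C(x)$ be a continuous $n\times n$ matrix with hyperbolic limits $C_\pm$, having $k_\pm$ eigenvalues of positive real part. The solutions of $y'=Cy$ that are square integrable near $-\infty$ form a space of dimension $k_-$. Those square integrable near $+\infty$ form a space of dimension $n-k_+$. The operator $\partial_x-C:H^1\to L^2$ is Fredholm of index $k_--k_+$. For an analytic family with locally uniform limits, the two spaces locally have analytic bases $U_-$ and $U_+$, which decay exponentially, locally uniformly in the parameter.

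**(F2)** [5, Ch. XI] An analytic family of Fredholm operators on a connected open set, invertible at one point, has a meromorphic inverse.

Under (S), put $E=(U_-,U_+)|_{x=0}$. The eigenvalues are the zeros of $\det E$, and their algebraic multiplicities are the orders of these zeros.

Howard's setting reduces to (S). Choose $\delta>0$ smaller than the gaps between real parts in (C), uniformly on $K$. Choose a continuous $\sigma$ equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$. Set
$$\hat A=A-\big(\sigma\mu_++(1-\sigma)\mu_--\delta\big)\mathrm{Id}.$$
Then $\hat A$ satisfies (S) with $k=1$, and its solutions are those of (1.1) times a scalar factor. The solutions decaying at $-\infty$ correspond to multiples of $\eta^-$. Those decaying at $+\infty$ correspond to solutions $y$ for which the constant $\zeta^+y$ tends to zero, and by dimension they fill $\ker\zeta^+$. Thus $\det E$ is a nonvanishing analytic multiple of $D$, so eigenvalues and multiplicities are unchanged.

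When (S) is assumed directly, we put $\hat A=A$.

### 2.2. The Hamiltonian system

For a matrix power series $F(z)=\sum F_jz^j$, write
$$[F]_N=\begin{pmatrix}F_0&F_1&\cdots&F_{N-1}\\&F_0&\ddots&\vdots\\&&\ddots&F_1\\&&&F_0\end{pmatrix}.$$
Then $[FG]_N=[F]_N[G]_N$.

For a square matrix function $C(x)$ and $\tau>0$, consider the Hamiltonian system
$$Y'=CY+\tau Z,\qquad Z'=-\tau Y-C^*Z. \tag{2.1}$$
Call $s\in\mathbb R$ a *conjugate point* if a nonzero solution in $L^2(-\infty,s)$ has $Y(s)=0$. Its multiplicity is the dimension of the space of such solutions. Let $c(C,\tau)$ be the total multiplicity of all conjugate points.

Define $c^R(C,\tau)$ in the same way, using $s\in(-R,R)$ and solutions with $Y(-R)=Y(s)=0$.

At a conjugate point, $\langle Y',Z\rangle=\tau|Z|^2>0$. All crossings therefore have the same direction, and the counts involve no signs.

### 2.3. Real intervals

For $\lambda_1<\lambda_2$ and $N\ge2$, put
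$$r_N=1-N^{-1/4},\qquad \varphi_N(z)=\frac{\lambda_1+\lambda_2}2+\frac{\lambda_2-\lambda_1}2\,\frac{\operatorname{artanh}(r_Nz)}{\operatorname{artanh}(r_N^2)},$$
and let $C_N(x)=[\hat A(x;\varphi_N(\cdot))]_N$. This real matrix involves only the $\lambda$-derivatives of $\hat A$ of order less than $N$ at the midpoint of the interval.

**Theorem 1.** *Let $[\lambda_1,\lambda_2]\subset I$. Assume (A) and (B), and either (C)–(D) or (S) on $[\lambda_1,\lambda_2]$. Then*
$$\mathcal N([\lambda_1,\lambda_2])=\lim_{N\to\infty}c\big(C_N,N^{-1/4}\big).$$
*If the left side is finite, it equals $c(C_N,N^{-1/4})$ for all large $N$.*

In contrast with (1.2), this is an equality and it counts multiplicity. Neither (E) nor $\mathfrak m$ appears. The endpoints may be eigenvalues, and oscillatory tails are allowed. The theorem also determines $\mathcal N_\#$, since the distinct eigenvalues are the jumps of the counting function.

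### 2.4. Complex domains and explicit bounds

Let $\mathbb D$ be the open unit disc. Our hypothesis is:

- **(H)** For some $\rho>1$, the matrix $B(x,z)$ is continuous on $\mathbb R\times\{|z|<\rho\}$ and analytic in $z$. As $x\to\pm\infty$, it converges locally uniformly to hyperbolic matrices $B_\pm(z)$, each with $k$ eigenvalues of positive real part.

Let $\mathcal N_{\mathbb D}$ be the total multiplicity of the eigenvalues of $y'=B(x,z)y$ in $\mathbb D$. To count eigenvalues of (1.1) in a domain $\varphi(\mathbb D)$, with $\varphi$ univalent near $\overline{\mathbb D}$, take $K=\varphi(\overline{\mathbb D})$ and $B(x,z)=\hat A(x;\varphi(z))$.

Write $B=\sum_jB_j(x)z^j$ and $\mathcal T(z)=\partial_x-B(\cdot,z)$. Unmarked norms of functions are $L^2$ norms. Define
$$M=\sum_{j\ge1}j\|B_j\|_\infty,\qquad \gamma=\inf_{|z|=1,\ \|u\|=1}\|\mathcal T(z)u\|,$$
$$\gamma_\infty=\min_\pm\ \inf_{|z|=1,\ \xi\in\mathbb R,\ |v|=1}|(i\xi-B_\pm(z))v|.$$
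Cauchy's estimates give $M<\infty$, and hyperbolicity gives $\gamma_\infty>0$. By (F1), $\gamma>0$ exactly when there is no eigenvalue on the unit circle. Put
$$c_N(\tau)=c([B]_N,\tau),\qquad c_N^R(\tau)=c^R([B]_N,\tau).$$

**Theorem 2.** *Assume (H), and let $0<\tau<\gamma_\infty$.*

*(a) The count $c_N(\tau)$ is finite and is nondecreasing in $N$ and $\tau$.*

*(b) If $\tau\le\gamma$, then $c_N(\tau)\le\mathcal N_{\mathbb D}$ for all $N$, and*
$$c_N(\tau)=\mathcal N_{\mathbb D}\qquad\text{for all }N\ge 2M/\tau.$$

*(c) If $\tau>\gamma$, then $c_N(\tau)\ge j$ whenever $j\le N$ and $\pi jM<N(\tau-\gamma)$.*

*In particular, the sequence $c_N(\tau)$ either tends to infinity or stabilizes at exactly $\mathcal N_{\mathbb D}$.*

The number $\gamma$ is usually unknown. The next theorem certifies the count without it. Let
$$e(R_0)=\max_\pm\ \sup_{\pm x\ge R_0,\ |z|=1}|B(x,z)-B_\pm(z)|,$$
which tends to zero as $R_0\to\infty$.

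**Theorem 3.** *Assume (H). Choose $\tau$, $R_0>0$, $R$ and $N$ with*
$$0<3\tau<\gamma_\infty,\qquad e(R_0)\le\gamma_\infty-3\tau,\qquad R\ge R_0+2/\tau,\qquad N\ge5M/\tau.$$
*If*
$$c_N^R(\tau)=c_{2N}^R(3\tau), \tag{2.2}$$
*then there is no eigenvalue on the unit circle, and the common value is $\mathcal N_{\mathbb D}$. Conversely, (2.2) holds whenever $3\tau\le\gamma$.*

The parameters are chosen from bounds on the coefficients. Each side of (2.2) comes from one matrix initial value problem on $[-R,R]$, with $Y(-R)=0$ and $Z(-R)=\mathrm{Id}$. If the circle contains no eigenvalue, the test succeeds after finitely many halvings of $\tau$.

Section 7 shows that data beyond the three indices in (1.2) are necessary, and that the order $M/\tau$ in Theorem 2(b) is optimal.

**Remark (bounded intervals).** The results also cover the problems of [2, 7] with separated boundary conditions and analytic dependence on $\lambda$. Suppose the conditions are $y(0)\in\mathfrak p$ and $y(1)\in\mathfrak q$, with $\dim\mathfrak p+\dim\mathfrak q=n$. On $[0,1]$ use the coefficient $\chi'(x)A(\chi(x);\lambda)$, where $\chi=3x^2-2x^3$. Outside, use $\min\{1,\operatorname{dist}(x,[0,1])\}\,C_\pm$, where $C_-$ is hyperbolic with unstable space $\mathfrak p$ and $C_+$ is hyperbolic with stable space $\mathfrak q$. This system satisfies (S), and its Evans function is the boundary determinant.

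**Sources of the method.** That small singular values of finite Toeplitz matrices detect kernel dimensions is the splitting phenomenon of Roch and Silbermann [14]; see also [3, Ch. 4]. Here the symbol is an unbounded operator and we need explicit bounds, so we give a direct proof. Detecting singular values with a Hamiltonian matrix goes back to Byers [4]. Finite-size index formulas governed by a gap and a commutator appear in Loring and Schulz-Baldes [9]. Lemma 5 follows Smale's proof of the Morse index theorem [16].

## 3. Conjugate points count small singular values

We assume (H) in Sections 3–5. Let
$$\mathcal H=\ell^2(\mathbb Z;L^2(\mathbb R;\mathbb C^n)),\qquad \mathcal H^1=\ell^2(\mathbb Z;H^1(\mathbb R;\mathbb C^n)).$$
Norms, distances and orthogonality refer to $\mathcal H$. Let $(SY)_l=Y_{l+1}$, and let $P$ be the projection onto sequences supported in $l\ge0$.

If $F$ is analytic near the unit circle, the Fourier transform $Y\mapsto\sum Y_lz^{-l}$ turns $F(S)$ into multiplication by $F(z)$. If $F$ is analytic near $\overline{\mathbb D}$, then
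$$PF(S)=PF(S)P. \tag{3.1}$$
For such a matrix function, $[F]_N$ is a compression of $F(S)$, so
$$|[F]_N|\le\max_{|z|=1}|F(z)|. \tag{3.2}$$

Define $T=P\mathcal T(S)$ on $P\mathcal H^1$. Explicitly,
$$(TY)_l=Y_l'-\sum_{j\ge0}B_jY_{l+j},\qquad l\ge0.$$
Let $\mathcal H_N^1\cong H^1(\mathbb R;\mathbb C^{nN})$ consist of the sequences supported in $0\le l<N$. On this space, $T$ acts as $\partial_x-[B]_N$.

Call a subspace *$\tau$-small* if $\|TY\|<\tau\|Y\|$ for each of its nonzero elements. Let $i_N(\tau)$ be the supremum of the dimensions of $\tau$-small subspaces of $\mathcal H_N^1$. Define $i_N^R(\tau)$ likewise with $H_0^1((-R,R);\mathbb C^{nN})$. The latter number is finite, by the compact embedding into $L^2$. Extension by zero gives $i_N^R(\tau)\le i_N(\tau)$.

Apply (3.2) to $(i\xi-B_\pm(z))^{-1}$ and take the Fourier transform in $x$. This gives $\|(\partial_x-[B_\pm]_N)Y\|\ge\gamma_\infty\|Y\|$. Applying (3.2) also to $B-B_\pm$ on each half-line, we obtain
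$$\|TY\|\ge(\gamma_\infty-e(R_0))\|Y\|\quad\text{if }Y\in\mathcal H_N^1\text{ vanishes on }[-R_0,R_0]. \tag{3.3}$$

**Lemma 4.** *Suppose $0<\tau_1\le\gamma_\infty-e(R_0)$, $R>R_0$, and*
$$\tau^2+\frac{\pi^2}{4(R-R_0)^2}\le\tau_1^2.$$
*Then $i_N(\tau)\le i_N^R(\tau_1)$. In particular, $i_N(\tau)<\infty$ for every $\tau<\gamma_\infty$.*

*Proof.* Let $\vartheta$ equal $0$ for $|x|\le R_0$ and $\pi/2$ for $|x|\ge R$, and be linear in between. Put $Y^0=Y\cos\vartheta$ and $Y^1=Y\sin\vartheta$. The cross terms cancel, so
$$\|TY^0\|^2+\|TY^1\|^2=\|TY\|^2+\|\vartheta'Y\|^2.$$
If $\|TY\|<\tau\|Y\|$, the right side is less than $\tau_1^2(\|Y^0\|^2+\|Y^1\|^2)$. By (3.3), $\|TY^1\|\ge\tau_1\|Y^1\|$. Hence $\|TY^0\|<\tau_1\|Y^0\|$, and in particular $Y^0\ne0$.

Thus $Y\mapsto Y^0$ maps a $\tau$-small subspace injectively to a $\tau_1$-small subspace of $H_0^1(-R,R)$. For the last assertion, choose $\tau_1\in(\tau,\gamma_\infty)$ and then take $R_0$ and $R-R_0$ large. ∎

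**Lemma 5.** *For $0<\tau<\gamma_\infty$, we have $c_N(\tau)=i_N(\tau)$ and $c_N^R(\tau)=i_N^R(\tau)$.*

*Proof.* Let $(a,b)$ be $\mathbb R$ or $(-R,R)$. For $a<s\le b$, let $\kappa_j(s)$ be the $j$th min–max value of the closed form $\|TY\|^2$ on $H_0^1((a,s);\mathbb C^{nN})$.

Fix $\tau'\in(\tau,\gamma_\infty)$. Since $i_N(\tau')<\infty$, the spectrum of this form below $\tau'^2$ consists of finitely many eigenvalues of finite multiplicity. A function $Y$ in the form domain is an eigenfunction for $\tau^2$ exactly when $(Y,TY/\tau)$ is a nonzero solution of (2.1) with $C=[B]_N$. So the multiplicity of $s$ as a conjugate point is $\#\{j:\kappa_j(s)=\tau^2\}$.

Each $\kappa_j$ has the following properties.

1. It is nonincreasing, by extension by zero. It tends to $\kappa_j(b)$ as $s\to b$, by density of compactly supported functions.
2. It is continuous on $(a,b)$. Indeed, a translation or dilation moves the forms to a fixed interval. There they depend norm-continuously on $s$ as forms on $H_0^1$, since $[B]_N$ is bounded and uniformly continuous.
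3. It exceeds $\tau^2$ for $s$ near $a$. This follows from (3.3) if $a=-\infty$, and from Poincaré's inequality otherwise.
4. It is not identically $\tau^2$ on any interval.

To prove property 4, suppose otherwise. For each $s$ in that interval choose an eigenfunction $Y^s$, and extend it by zero. Uniqueness for (2.1) gives $(Y^s)'(s-)\ne0$. The supports therefore have distinct right endpoints, and the $Y^s$ are linearly independent. For $s\le s'$, testing the equation for $Y^{s'}$ against $Y^s$ gives
$$\langle TY^s,TY^{s'}\rangle=\tau^2\langle Y^s,Y^{s'}\rangle.$$
Their span is then an infinite-dimensional $\tau'$-small subspace, contradicting Lemma 4.

By properties 1–4, $\kappa_j$ takes the value $\tau^2$ exactly once in $(a,b)$ if $\kappa_j(b)<\tau^2$, and never otherwise. The total multiplicity of the conjugate points is thus $\#\{j:\kappa_j(b)<\tau^2\}$, which is the asserted index. ∎

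## 4. The kernel of $T$ counts eigenvalues

If $\gamma>0$, then $\mathcal T(z)^{-1}:L^2\to H^1$ is analytic near the unit circle. Hence $\mathcal T(S):\mathcal H^1\to\mathcal H$ is invertible. Parseval's identity gives
$$\|\mathcal T(S)Y\|\ge\gamma\|Y\|,\qquad Y\in\mathcal H^1. \tag{4.1}$$

**Lemma 6.** *If $\gamma>0$, then $\dim\ker T=\mathcal N_{\mathbb D}<\infty$, and*
$$\|TY\|\ge\gamma\operatorname{dist}(Y,\ker T),\qquad Y\in P\mathcal H^1.$$

*Proof.* Put $W=P\mathcal T(S)^{-1}TY$. By (3.1), $TW=TY$. By (4.1), $\|W\|\le\|TY\|/\gamma$. This proves the inequality.

By (F2), there are finitely many eigenvalues $z_i$ in $\mathbb D$. For a large integer $q$, put $p(z)=\prod_i(z-z_i)^q$. Then $G=p\,\mathcal T^{-1}$ is analytic near $\overline{\mathbb D}$. By (3.1), $PG(S)T=Pp(S)$ on $P\mathcal H^1$.

Every $Y\in\ker T$ therefore satisfies the scalar recurrence $(p(S)Y)_l=0$ for $l\ge0$. The solutions of this recurrence are, uniquely,
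$$Y_l=\sum_i\sum_{r=0}^{q-1}e_{i,r}(l)\,u_{i,r},\qquad e_{i,r}(l)=\binom lr z_i^{\,l-r},\quad u_{i,r}\in H^1,$$
where $e_{i,r}(l)=0$ for $l<r$. All of them are square summable, since $|z_i|<1$.

We have $(PS-z_i)e_{i,r}=e_{i,r-1}$, with $e_{i,-1}=0$. Consequently, $TY=0$ exactly when each vector $u=(u_{i,0},\dots,u_{i,q-1})$ solves
$$u'=[B(x,z_i+\cdot)]_q\,u. \tag{4.2}$$

It remains to count the $H^1$ solutions of (4.2). Its limiting matrices are block triangular, so they are hyperbolic with $qk$ unstable eigenvalues. The matrices $[U_\pm(x,z_i+\cdot)]_q$ solve (4.2) and have full column rank. By Cauchy's estimates they decay exponentially at $\pm\infty$. By the dimension statement in (F1), their columns are bases of the decaying solutions. The space of $H^1$ solutions thus has dimension $\dim\ker[E(z_i+\cdot)]_q$.

Write $E$ in local Smith form,
$$E=E_1\operatorname{diag}\big((z-z_i)^{k_1},\dots,(z-z_i)^{k_n}\big)E_2,$$
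with $E_1,E_2$ analytic and invertible at $z_i$. Since $[\,\cdot\,]_q$ is multiplicative, this dimension is $\sum_r\min(q,k_r)$. For large $q$ it equals $\sum_rk_r$, the order of the zero of $\det E$ at $z_i$. Summing over $i$ finishes the proof. ∎

## 5. Proofs of Theorems 2 and 3

By Lemma 5, we may compute the counts as dimensions of small subspaces.

### Proof of Theorem 2

**(a)** Finiteness is Lemma 4. Monotonicity holds because $\mathcal H_N^1\subset\mathcal H_{N+1}^1$ and the operator $T$ does not depend on $N$.

**(b)** A subspace of dimension greater than $\mathcal N_{\mathbb D}$ contains a nonzero $Y\perp\ker T$. Lemma 6 gives $\|TY\|\ge\gamma\|Y\|\ge\tau\|Y\|$, so the subspace is not $\tau$-small. Hence $c_N(\tau)\le\mathcal N_{\mathbb D}$.

Now let $N\ge2M/\tau$, and put $h=M/(N+1)<\tau/2$. Define the multiplier
$$\theta_l=\begin{cases}0,&l\le-1,\\ (l+1)/(N+1),&0\le l<N,\\ 1,&l\ge N.\end{cases}$$
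Let $0\ne Y\in\ker T$. Then $\mathcal T(S)Y$ is supported in $l\le-1$, so $\theta\,\mathcal T(S)Y=0$. Thus, for every $l\in\mathbb Z$,
$$(\mathcal T(S)\theta Y)_l=-\sum_{j\ge1}(\theta_{l+j}-\theta_l)B_jY_{l+j}.$$
Since $|\theta_{l+j}-\theta_l|\le j/(N+1)$, we get $\|\mathcal T(S)\theta Y\|\le h\|Y\|$. By (4.1),
$$\|\theta Y\|\le(h/\gamma)\|Y\|\le\tfrac12\|Y\|.$$
The sequence $W=(1-\theta)Y$ lies in $\mathcal H_N^1$ and satisfies
$$\|W\|\ge\tfrac12\|Y\|,\qquad \|TW\|=\|P\mathcal T(S)\theta Y\|\le2h\|W\|<\tau\|W\|.$$
So $(1-\theta)\ker T$ is a $\tau$-small subspace of dimension $\mathcal N_{\mathbb D}$.

**(c)** For any $\gamma'>\gamma$, choose $|z_0|=1$ and $u\in H^1$ with $\|u\|=1$ and $\|\mathcal T(z_0)u\|\le\gamma'$. For a scalar sequence $g$ with finite support in $l\ge0$, put $V_l=g_lz_0^lu$. Then $\|V\|=\|g\|$ and
$$(\mathcal T(S)V)_l=z_0^l\Big(g_l\mathcal T(z_0)u-\sum_{j\ge1}(g_{l+j}-g_l)z_0^jB_ju\Big).$$
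Since $\|S^jg-g\|\le j\|Sg-g\|$, it follows that
$$\|TV\|\le\gamma'\|g\|+M\|Sg-g\|.$$

Let $j\le N$, and take $g$ in the span of the sequences
$$g_l^{(r)}=\sin\frac{\pi r(l+1)}{N+1}\quad(0\le l<N),\qquad r=1,\dots,j,$$
extended by zero. These are eigenvectors of the discrete Dirichlet Laplacian, with eigenvalues $4\sin^2\frac{\pi r}{2(N+1)}$. Hence $\|Sg-g\|\le(\pi j/N)\|g\|$. We obtain a $j$-dimensional subspace of $\mathcal H_N^1$ on which
$$\|TV\|\le(\gamma'+\pi jM/N)\|V\|. \tag{5.1}$$
Taking $\gamma'$ close to $\gamma$ proves (c). ∎

### Proof of Theorem 3

We first show that
$$\gamma<\tau\quad\Longrightarrow\quad c_{2N}(2\tau)\ge c_N(\tau)+1. \tag{5.2}$$
Use the construction of (5.1) with $\gamma'=\tau$ and $j=1$, but translate $g$ to the indices $N\le l<2N$. The estimate is unchanged. It gives a nonzero $V\in\mathcal H_{2N}^1$, orthogonal to $\mathcal H_N^1$, with
$$\|TV\|\le(1+\pi/5)\tau\|V\|.$$
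Let $Y$ range over a $\tau$-small subspace of $\mathcal H_N^1$ of dimension $c_N(\tau)$. If $Y+tV\ne0$, the triangle and Cauchy–Schwarz inequalities give
$$\|T(Y+tV)\|\le\tau\sqrt{1+(1+\pi/5)^2}\,\|Y+tV\|<2\tau\|Y+tV\|.$$
This proves (5.2).

Next, $\pi^2/(4(R-R_0)^2)\le\pi^2\tau^2/16<\tfrac34\tau^2$. So Lemma 4 applies to the pairs of levels $(\tau/2,\tau)$ and $(2\tau,3\tau)$. Together with monotonicity, it gives
$$c_N(\tau/2)\le c_N^R(\tau)\le c_N(\tau)\le c_{2N}(2\tau)\le c_{2N}^R(3\tau)\le c_{2N}(3\tau). \tag{5.3}$$

If (2.2) holds, the four middle terms are equal. Then (5.2) forces $\gamma\ge\tau>0$, and Theorem 2(b) identifies the common value as $\mathcal N_{\mathbb D}$.

Conversely, suppose $3\tau\le\gamma$. Since $N\ge4M/\tau$, Theorem 2(b) shows that both outer terms of (5.3) equal $\mathcal N_{\mathbb D}$. Hence (2.2) holds. ∎

## 6. Proof of Theorem 1

Write $J=[\lambda_1,\lambda_2]$, $d=(\lambda_2-\lambda_1)/2$, $r=r_N$ and $\ell=\operatorname{artanh}(r^2)$. Then $\ell\sim\frac18\log N$. Let $K\subset\Omega$ be a closed $\varepsilon$-neighbourhood of $J$ on which $\hat A$ satisfies (S). The positive constants $a_i$ below do not depend on $N$.

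For $|z|\le r^{-1/2}$,
$$|\operatorname{Im}\operatorname{artanh}(rz)|<\pi/4,\qquad |\operatorname{Re}\operatorname{artanh}(rz)|\le\operatorname{artanh}(r^{1/2})=\ell+O(1).$$
So $\varphi_N$ maps this disc univalently into an $O(1/\ell)$-neighbourhood of $J$, which lies in $K$ for large $N$. Also $\varphi_N([-r,r])=J$.

The family $B(x,z)=\hat A(x;\varphi_N(z))$ therefore satisfies (H), with $\gamma_\infty\ge a_1>N^{-1/4}$ for large $N$. Cauchy's estimates give $\|B_j\|_\infty\le a_2r^{j/2}$, and hence
$$M\le a_3(1-r)^{-2}=a_3N^{1/2}. \tag{6.1}$$

**Case 1: some point of $K$ is not an eigenvalue.** By (F2), the eigenvalues in $K$ are isolated and of finite multiplicity. Shrink $\varepsilon$ so that all of them lie in $J$. Then $\mathcal N_{\mathbb D}=\mathcal N(J)$ for large $N$. Meromorphy also gives an integer $q$ such that
$$\|(\partial_x-\hat A(\cdot;\lambda))^{-1}\|_{L^2\to L^2}\le a_4\operatorname{dist}(\lambda,J)^{-q},\qquad\lambda\in K\setminus J.$$
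For $t\in[-r,r]$, Koebe's quarter theorem gives
$$\operatorname{dist}\big(\varphi_N(t),\varphi_N(\partial\mathbb D)\big)\ge\tfrac14(1-t^2)|\varphi_N'(t)|=\frac{dr(1-t^2)}{4\ell(1-r^2t^2)}\ge\frac{dr}{8\ell}.$$
Thus $\gamma\ge a_5(\log N)^{-q}$.

Put $\tau=N^{-1/4}$. For large $N$ we have $\tau\le\gamma$, and (6.1) gives $2M/\tau\le2a_3N^{3/4}\le N$. Theorem 2(b) yields $c(C_N,\tau)=\mathcal N(J)$.

**Case 2: every point of $K$ is an eigenvalue.** Then $\mathcal N(J)=\infty$ and $\gamma=0$. For each fixed $j$, (6.1) gives $\pi jM<N^{3/4}$ when $N$ is large. By Theorem 2(c), $c(C_N,N^{-1/4})\to\infty$. ∎

## 7. What cannot be improved

The three indices in (1.2) depend only on $A(\cdot;\lambda_1)$, $A(\cdot;\lambda_2)$ and $A_\pm$, once the auxiliary form defining them is fixed. These data leave the eigenvalues inside the interval almost unconstrained.

**Proposition 7.** *Assume (A)–(D) and $n\ge3$. Let $f\not\equiv0$ be any real polynomial with $f(\lambda_i)=D(\lambda_i)$ for $i=1,2$. There is a system $\tilde A$, satisfying (A)–(D) near $[\lambda_1,\lambda_2]$, whose Evans function is $f$. It agrees with $A$ whenever $\lambda\in\{\lambda_1,\lambda_2\}$ or $x\notin[0,1]$.*

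*Proof.* Put $a=\eta^-(0;\lambda)$, $\zeta=\zeta^+(0;\lambda)$ and $\omega=(\lambda-\lambda_1)(\lambda-\lambda_2)$. For $v\in\mathbb R^n$, define
$$b=a+(f-D)\frac{\zeta^T}{\zeta\zeta^T}+\omega\Big(\mathrm{Id}-\frac{\zeta^T\zeta}{\zeta\zeta^T}\Big)v.$$
Then $\zeta b=f$, and $b=a\ne0$ at $\lambda_1$ and $\lambda_2$. Inside the interval, $b$ can vanish only at the finitely many zeros of $f$. Vanishing at any one of them confines $v$ to a proper affine subspace. So we can choose $v$ with $b\ne0$ throughout the interval.

For $v'\in\mathbb R^n$, put
$$h(t,\lambda)=(1-t)a+tb+t(1-t)\omega v'.$$
This is nonzero on the boundary of $[0,1]\times[\lambda_1,\lambda_2]$. It vanishes in the interior only if $v'$ lies in the image of the smooth map
$$(t,\lambda)\mapsto-\frac{(1-t)a+tb}{t(1-t)\omega}.$$
That image has measure zero, since $n\ge3$. Choose $v'$ outside it. By compactness, $h^Th\ne0$ for $t\in[0,1]$ and $\lambda$ in a complex neighbourhood of the interval.

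Let $\Phi(x;\lambda)$ be the fundamental matrix of (1.1) with $\Phi(0;\lambda)=\mathrm{Id}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Set
$$\tilde A=A+\chi'(x)\,\Phi\,\frac{(\partial_th)h^T}{h^Th}\,\Phi^{-1},\qquad t=\chi(x).$$
The added term vanishes outside $[0,1]$. It also vanishes at $\lambda_1$ and $\lambda_2$, where $\partial_th=0$.

The function $\Phi\,h(\chi(x),\lambda)$ solves the new system. It equals $\eta^-$ for $x\le0$ and $\Phi b$ for $x\ge1$. The adjoint solution is still $\zeta\Phi^{-1}$ for $x\ge1$. Hence the new Evans function is $\zeta b=f$. ∎

If neither endpoint is an eigenvalue, $f$ can have any number of simple zeros in the interval, subject only to the parity fixed by the sign of $D(\lambda_1)D(\lambda_2)$. In that situation, no lower bound that is valid under (A)–(D) and uses only the three indices in (1.2) can exceed $1$.

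**Proposition 8.** *There are $M_0,\tau_0>0$ with the following property. For each $p\ge1$ there are two families satisfying (H), both with $M\le pM_0$ and $\min(\gamma,\gamma_\infty)>\tau_0$. They have the same coefficients $B_0,\dots,B_{p-1}$, but $\mathcal N_{\mathbb D}$ equals $0$ for one and $p$ for the other.*

*Proof.* Let $B(x,z)$ be the first-order form of
$$-\phi''-2\operatorname{sech}^2(x)\,\phi=\big(-2+\tfrac32z\big)\phi.$$
It satisfies (H) with $\rho=4/3$. Its only eigenvalue is $z=2/3$, which is simple. Let $M_0$ be its value of $M$.

The constant family $B(x,0)$ has $M=0$ and no eigenvalues. The family $B(x,z^p)$ has $M=pM_0$ and $p$ simple eigenvalues in $\mathbb D$. Their first $p$ Taylor coefficients agree. For each family, $\gamma$ and $\gamma_\infty$ are positive and independent of $p$, so a common $\tau_0$ exists. ∎

On the class of systems with these bounds, no method can determine the count from $p$ Taylor coefficients. Theorem 2(b) determines it from $\lceil2pM_0/\tau_0\rceil$ of them. The linear dependence of $N$ on $M/\tau$ is therefore optimal.
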